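\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.2in]{geometry}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\trans}{trans}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fb}{\mathfrak b}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Genus-one Seifert surfaces, transversality, and left-orderable surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

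\begin{abstract}
We give a short proof of a theorem of Wang. It concerns an irreducible integral homology solid torus with a free genus-one Seifert surface that is not a fiber and that caps off to the only JSJ torus of the longitudinal filling. When the JSJ piece is Seifert-fibered, or is hyperbolic and its trace field has a real embedding, the holonomy extension locus has a nonhorizontal end asymptotic to the horizontal axis, and the small fillings on one side of zero are left-orderable. We write down a family of representations of the closed genus-two surface that satisfy the gluing relations identically. Rigidity of the JSJ piece makes this family transverse to the representations that extend over the handlebody, and the implicit function theorem gives the required arc. The shape of the end and the side of the interval can be read off from the matrices.
\end{abstract}

\section{Introduction}

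We prove Wang's theorem on left-orderable fillings near the longitude \cite{wang} by intersecting two manifolds of representations of a genus-two surface group. One consists of the representations that extend over the complement of a Seifert surface. The other is given by four explicit matrices.

\medskip

The $L$-space conjecture of Boyer--Gordon--Watson \cite{bgw} has made it a central problem to decide which Dehn fillings have left-orderable fundamental group. Culler--Dunfield \cite{cd} obtained intervals of such fillings from arcs of $\widetilde{PSL}_2(\R)$-representations with elliptic boundary holonomy. Gao \cite{gao} introduced the holonomy extension locus to treat hyperbolic boundary holonomy. Arcs that give small slopes often begin at roots of the Alexander polynomial, as in these two papers and in Herald--Zhang \cite{hz}.

\medskip

Wang \cite{wang} found arcs of a different kind, which come from an ideal point associated to a Seifert surface. His construction builds on the limiting characters studied in \cite{pp,wangjsj}, and he has since adapted it to Conway spheres \cite{wangconway}. The proof in \cite{wang} is the only earlier proof of the theorem below that we know of.

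\medskip

Throughout, $M$ is a compact, connected, orientable, irreducible integral homology solid torus, with meridian $\mu$ and homological longitude $\ell$. The filling $M(p/q)$ kills $\mu^p\ell^q$. A Seifert surface $S\subset M$ is \emph{free} if cutting $M$ along it gives a handlebody $H$. We write $\widehat S\subset M(0)$ for $S$ capped off by a disk, and $N$ for $M(0)$ cut along $\widehat S$.

\begin{definition}[\cite{wang}]
$M$ is \emph{half-orderable near $0$} if, for some real $a\ne0$, all rational $r$ strictly between $0$ and $a$ give left-orderable groups $\pi_1(M(r))$.
\end{definition}

The zero-sheet $H_{0,0}(M)\subset\R^2$ of the holonomy extension locus is defined in Section \ref{sec:background}.

\begin{theorem}[Wang {\cite[Theorem 1.2]{wang}}]\label{thm:main}
Let $S\subset M$ be an essential free Seifert surface of genus one that is not a fiber. Assume that $M(0)$ is irreducible with $\widehat S$ as its only JSJ torus, and that one of the following holds:
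\begin{enumerate}
\item $N$ is Seifert-fibered;
\item the interior of $N$ has a complete hyperbolic structure of finite volume whose trace field embeds in $\R$.
\end{enumerate}
Then $H_{0,0}(M)$ has a nonhorizontal end asymptotic to the horizontal axis, and $M$ is half-orderable near $0$.
\end{theorem}

Theorem \ref{thm:criterion} describes the end as a graph $v=-\Omega e^{-2u}+O(e^{-4u})$, for an explicit constant $\Omega\neq0$ whose sign is the side of the interval.

\medskip

Both proofs start from a real representation of $\pi_1(N)$ that is parabolic on the boundary. In \cite{wang}, one then shows that three trace equations on the character variety of $H$ cut out a smooth curve. Along that curve one solves for a matrix conjugating one copy of $\pi_1(S)$ to the other, and differentiates its determinant to find the half of the curve on which it is positive. Finally one passes to an ideal point of an algebraic curve of characters of $M$.

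\medskip

Here the conjugating matrix is prescribed in advance to be $\diag(t,1)$. Formula \eqref{eq:family} gives, for each small $t$, a four-dimensional family of representations of $\pi_1(\partial H)$. For $t\neq0$ this matrix conjugates one half of each representation to the other. The family stays smooth at $t=0$, where it consists of the representations that are upper unipotent on one half and lower unipotent on the other. Rigidity of $N$ shows that this limit is transverse to the representations of $\pi_1(H)$, so the intersection persists for $t>0$. The eigenvalues of both $\mu$ and $\ell$ are visible in the formula.

\medskip

No character varieties or Culler--Shalen theory are needed. Since we work in $PSL_2(\R)$, we also do not need the compatible $SL_2$-lifts of \cite{wangjsj}, and in the Seifert-fibered case three linear equations replace orbifold cohomology. The hyperbolic case uses the same standard rigidity theorem as \cite{wang}. Wang shows in addition that his ideal point detects $S$. That statement is not part of Theorem \ref{thm:main}, and we neither use nor reprove it.

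\subsection{Outline of the paper}

Section \ref{sec:background} collects standard facts and the passage from arcs of representations to orderable fillings. Section \ref{sec:geometric} produces the starting representation. Section \ref{sec:gluing} contains the new argument and proves Theorem \ref{thm:main}. Section \ref{sec:examples} gives an example and a question.

\subsection{Acknowledgements}

The theorem, the idea of starting from a real parabolic representation of $N$, and the invariant $\Omega$ are Wang's. We also follow \cite{wang} in excluding $N\cong T^2\times I$ by the theorems of Magnus and Nielsen, in proving $\Omega\ne0$, in transferring rigidity to a real place, and in computing the lift of $\ell$ by continuity. These arguments are given in full below. Proposition \ref{prop:order} is the method of Culler--Dunfield and Gao.

Intersecting submanifolds of a surface representation variety is Casson's point of view \cite{am}; see Dunfield--Rasmussen \cite{dr} for its use in left-orderability. Conjugating one half of a surface is the familiar twist deformation \cite{goldman}. Explicit matrices for surface groups have a long history (see, for example, \cite{kabaya}), and we claim no novelty for the identity in Lemma \ref{lma:family} by itself. Our contribution is to use it to extend the gluing condition smoothly across $t=0$.

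\subsection{AI Declaration}

This paper was written by an AI system.

\section{Background}\label{sec:background}

Let $G=PSL_2(\R)$ and $\fg=\mathfrak{sl}_2(\R)$, and write $[g,h]=ghg^{-1}h^{-1}$. A real matrix with positive determinant is regarded as an element of $G$ by rescaling.

\subsection{Cocycles and rigidity}

Put
\[
E^+(s)=\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad E^-(s)=\begin{pmatrix}1&0\\s&1\end{pmatrix},
\]
and let $U^\pm$ be these one-parameter groups. Let $\fn^\pm$ be their Lie algebras, and let $\fb^+$ and $\fb^-$ be the upper and lower triangular subalgebras of $\fg$. We use the same notation over $\C$. For $\xi\in\fg$,
\[
(\Ad_{E^+(s)}-1)\xi=\begin{pmatrix}s\xi_{21}&-2s\xi_{11}-s^2\xi_{21}\\0&-s\xi_{21}\end{pmatrix}.
\]
Hence, for $1\ne g\in U^\pm$,
\begin{equation}\label{eq:ad}
\ker(\Ad_g-1)=\fn^\pm,\qquad (\Ad_g-1)\fg=\fb^\pm,\qquad (\Ad_g-1)^{-1}(\fn^\pm)=\fb^\pm.
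\end{equation}

A \emph{cocycle} for a representation $\rho$ of a group $\Gamma$ is a map $z\colon\Gamma\to\fg$ with $z(gh)=z(g)+\Ad_{\rho(g)}z(h)$. The cocycles $g\mapsto(\Ad_{\rho(g)}-1)\xi$ are the \emph{coboundaries}. When $\Gamma$ is free, the cocycles form the tangent space of $\Hom(\Gamma,G)$ at $\rho$, with a path $\rho_s$ corresponding to $z(g)=\dot\rho_0(g)\rho(g)^{-1}$ \cite{weil}. If $\rho(g)=1$ and $z(g)=0$, then $z$ descends to $\Gamma/\langle\langle g\rangle\rangle$.

We say that $z$ \emph{fixes the trace} of $g$ if $\tr(z(g)\rho(g))=0$. This says that the trace of $g$ is stationary to first order, and it depends only on the conjugacy class of $g$. A coboundary fixes every trace. Since cocycles on finite groups are coboundaries, every cocycle fixes the trace of each element of finite order.

\medskip

The following form of infinitesimal rigidity goes back to Garland and Kapovich. It is the case $n=2$ of \cite[Theorem 1.1]{mplocal}, with the tangent space of the character variety identified with $H^1$ as in \cite[Theorem 0.4]{mptwisted}.

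\begin{theorem}\label{thm:rigidity}
Let $\rho$ be the holonomy of a complete orientable hyperbolic $3$-manifold of finite volume, and choose a nontrivial peripheral element for each cusp. An $\mathfrak{sl}_2(\C)$-valued cocycle for $\rho$ that fixes the traces of the chosen elements is a coboundary.
\end{theorem}

\subsection{Left-orderability}

The universal cover $\widetilde G$ of $G$ acts faithfully on the universal cover $\R$ of $\R P^1=\R/\Z$, so it is left-orderable \cite{ghys}. The \emph{translation number} of $g\in\widetilde G$ is $\trans(g)=\lim_n g^n(0)/n$. It vanishes if $g$ has a fixed point. Every representation $\pi_1(M)\to G$ lifts to $\widetilde G$, because the obstruction lies in $H^2(M;\Z)=0$; see \cite[Section 3]{cd}. We use two further results.

\begin{itemize}
\item If $Y$ is a closed, connected, orientable, irreducible $3$-manifold and $\pi_1(Y)$ maps nontrivially to a left-orderable group, then $\pi_1(Y)$ is left-orderable (Boyer--Rolfsen--Wiest \cite[Theorem 1.1]{brw}).
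\item At most three fillings of $M$ are reducible (Gordon--Luecke \cite[Theorem 1.2]{gl}).
\end{itemize}

\begin{definition}[\cite{gao}]
Consider representations $\widetilde\sigma\colon\pi_1(M)\to\widetilde G$ together with a line in $\R^2$ invariant under $\pi_1(\partial M)$. Let $\pm e_\mu$ and $\pm e_\ell$ be the eigenvalues of $\mu$ and $\ell$ on that line. The \emph{holonomy extension locus} is the closure of the set of points
\[
\bigl(\log|e_\mu|,\ \log|e_\ell|,\ \trans\widetilde\sigma(\mu),\ \trans\widetilde\sigma(\ell)\bigr)\in\R^2\times\Z^2.
\]
Its part in $\R^2\times\{(0,0)\}$ is the \emph{zero-sheet} $H_{0,0}(M)$.
\end{definition}

\subsection{Orderability from a diagonal end}

Let $D\colon\R\to\widetilde G$ be the one-parameter subgroup that covers $s\mapsto\diag(e^{-s},e^{s})$.

\begin{prop}\label{prop:order}
Let $u,v\colon(0,\epsilon)\to\R\setminus\{0\}$ be continuous, with $u(t)\to+\infty$ and $v(t)\to0$ as $t\to0$. Suppose that for each $t$ there is a representation $\widetilde\sigma_t\colon\pi_1(M)\to\widetilde G$ with
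\[
\widetilde\sigma_t(\mu)=D(u(t)),\qquad\widetilde\sigma_t(\ell)=D(v(t)).
\]
Then $(u(t),v(t))$ is a nonhorizontal end of $H_{0,0}(M)$ asymptotic to the horizontal axis. Moreover, $M$ is half-orderable near $0$, on the side opposite to the sign of $v$.
\end{prop}

\begin{proof}
By continuity in $s$, the element $D(s)$ fixes every lift to $\R$ of the second coordinate axis. So it has translation number zero, and its eigenvalue on that axis is $e^s$. Thus $(u(t),v(t))\in H_{0,0}(M)$, which proves the first claim.

The function $r(t)=-v(t)/u(t)$ is continuous, never zero, and tends to $0$. It therefore takes every value strictly between $0$ and some $a$ with $av<0$. Shrink $a$ so that this interval contains no reducible slope. If $p/q=r(t)$ lies in it, then $\widetilde\sigma_t(\mu^p\ell^q)=D(pu(t)+qv(t))=1$. Hence $\widetilde\sigma_t$ descends to a nontrivial homomorphism $\pi_1(M(p/q))\to\widetilde G$, and the theorem of Boyer--Rolfsen--Wiest applies.
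\end{proof}

\section{Geometric representations}\label{sec:geometric}

Let $S$ be a free genus-one Seifert surface, so that $\pi_1(H)$ is free of rank two. The boundary $\partial H$ consists of two copies $S_1,S_2$ of $S$ joined by an annulus with core $\ell$. Choose a basis $x,y$ of $\pi_1(S)$ with $[x,y]=\ell$. Let $x_i,y_i$ be its copy on $S_i$, based using the arc of $\mu$ that crosses the annulus. With the sides suitably labeled, van Kampen's theorem gives
\begin{align}
\pi_1(\partial H)&=\langle x_1,y_1,x_2,y_2\mid[x_1,y_1]=[x_2,y_2]\rangle,\qquad \ell=[x_1,y_1],\label{eq:surface}\\
\pi_1(M)&=\langle\pi_1(H),\mu\mid\mu x_1\mu^{-1}=x_2,\ \mu y_1\mu^{-1}=y_2\rangle,\label{eq:hnn}\\
\pi_1(N)&=\pi_1(H)/\langle\langle\ell\rangle\rangle.\notag
\end{align}
The peripheral subgroups of $\pi_1(N)$ are $P_i=\langle x_i,y_i\rangle$. As $H$ is a handlebody, $x_1,y_1,x_2,y_2$ generate $\pi_1(H)$, and so also $\pi_1(N)$.

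\begin{definition}\label{def:rigid}
A representation $\rho\colon\pi_1(N)\to G$ is \emph{rigid parabolic} if it satisfies the following conditions.
\begin{enumerate}
\item[(i)] There are $\alpha=(\alpha_x,\alpha_y)$ and $\beta=(\beta_x,\beta_y)$ with $\Omega:=\alpha_x\beta_y-\alpha_y\beta_x\neq0$ such that
\[
\rho(x_1)=E^+(\alpha_x),\quad\rho(y_1)=E^+(\alpha_y),\quad\rho(x_2)=E^-(\beta_x),\quad\rho(y_2)=E^-(\beta_y).
\]
\item[(ii)] The space $Z(\rho)$ of cocycles $z$ with $z(P_1)\subset\fn^+$ and $z(P_2)\subset\fn^-$ has dimension at most one.
\end{enumerate}
\end{definition}

For the rest of this section, assume the hypotheses of Theorem \ref{thm:main}.

\begin{lemma}\label{lma:base}
If $N$ is Seifert-fibered, its base orbifold is an annulus with exactly one cone point.
\end{lemma}

\begin{proof}
The base has two boundary components. If it has $n$ cone points, its orbifold group is the free product of a free group of rank $m\ge1$ and $n$ nontrivial finite cyclic groups. Here $m=1$ only when the underlying surface is an annulus. This group is a quotient of $\pi_1(H)$ in which $\ell$ dies, and $\ell\ne1$ in $\pi_1(H)$ because $S$ is essential. Finitely generated free groups are Hopfian, so $m=1$. Grushko's theorem then gives $n\le1$.

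Suppose $n=0$. Then $\pi_1(N)\cong\Z^2$, so $\ell$ has the same normal closure as $[a,b]$, where $a,b$ is a basis of $\pi_1(H)$. By a theorem of Magnus \cite[Theorem 4.11]{mks}, elements of a free group with the same normal closure are conjugate up to inversion. So $[x_1,y_1]$ is conjugate to $[a,b]^{\pm1}$, which by a theorem of Nielsen \cite[Theorem 3.9]{mks} means that $x_1,y_1$ is a basis. Thus the inclusion $S_1\subset H$ is an isomorphism on $\pi_1$, and the product theorem \cite[Theorem 10.2]{hempel} gives $(H,S_1)\cong(S\times I,S\times0)$. This makes $S$ a fiber, a contradiction.
\end{proof}

\begin{prop}\label{prop:existence}
The group $\pi_1(N)$ has a rigid parabolic representation. If $N$ is Seifert-fibered, every representation satisfying \textup{(i)} is rigid parabolic.
\end{prop}

\begin{proof}
Suppose $\rho$ satisfies (i), over $\R$ or $\C$. If the coboundary of $\xi$ lies in $Z(\rho)$, then \eqref{eq:ad} puts $\xi$ in the line $\fb^+\cap\fb^-$. So (ii) holds as soon as every $z\in Z(\rho)$ is a coboundary. Note also that every $z\in Z(\rho)$ fixes the traces of all elements of $P_1$ and $P_2$.

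\medskip

\emph{The hyperbolic case.} Let $\rho$ be the holonomy and $k$ the trace field. Conjugate so that $P_1$ fixes $\infty$, $P_2$ fixes $0$, and $\rho(x_1)=E^+(1)$. Then $\rho$ has the form in (i), with complex $\alpha,\beta$. The ratios $\alpha_y/\alpha_x$ and $\beta_y/\beta_x$ are the shapes of the two cusps in the bases $(x_i,y_i)$. The two sides of $\widehat S$ induce opposite orientations on it, so these shapes lie in opposite open half-planes. Hence $\Omega\ne0$. By Theorem \ref{thm:rigidity}, every $z\in Z(\rho)$ is a coboundary, so $\dim_\C Z(\rho)\le1$.

Up to sign, the traces of $x_1x_2$, $x_1y_2$ and $y_1x_2$ are $2+\beta_x$, $2+\beta_y$ and $2+\alpha_y\beta_x$, and $\beta_x\neq0$. So $\alpha,\beta\in k^2$, and $\rho$ takes values in $PSL_2(k)$. The space $Z(\rho)$ is then the solution set of a linear system over $k$ in the values of $z$ on the four generators. An embedding $k\to\R$ preserves the rank of this system and the inequality $\Omega\ne0$. It therefore carries $\rho$ to a rigid parabolic representation.

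\medskip

\emph{The Seifert-fibered case.} By Lemma \ref{lma:base}, the regular fiber $f$ is central, so it lies in $P_1\cap P_2$, and
\[
\pi_1(N)/\langle f\rangle=\langle d_1,d_2\mid(d_1d_2)^p\rangle,\qquad p\ge2.
\]
The image of $P_i$ is conjugate to $\langle d_i\rangle$. Send $d_1$ to $E^+(1)$ and $d_2$ to $E^-(2\cos(\pi/p)-2)$. The product has trace $2\cos(\pi/p)$, so this defines a representation into $G$, with no global fixed point on $\R P^1$. Each $P_i$ maps to a parabolic group with kernel $\langle f\rangle$. The two fixed points differ, since $P_1$ and $P_2$ generate $\pi_1(N)$. After conjugation the representation therefore has the form in (i). The kernels of the homomorphisms $H_1(\widehat S)\to\R$ given by $\alpha$ and $\beta$ are generated by the fibers on the two sides. If $\Omega$ vanished, these fibers would agree and the fibration would extend across $\widehat S$, which could then not be a JSJ torus. This proves (i).

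Now let $\rho$ be any representation satisfying (i), and let $z\in Z(\rho)$. Then $\rho(f)\in U^+\cap U^-$ and $z(f)\in\fn^+\cap\fn^-$ are trivial, so $\rho$ and $z$ descend to $\pi_1(N)/\langle f\rangle$. The elements $\rho(d_i)$ are parabolic with different fixed points, so their lifts $A_i\in SL_2(\R)$ of trace $2$ satisfy $\tr(A_1A_2)\ne2$. The cocycle $z$ is determined by $(\xi,\eta)=(z(d_1),z(d_2))\in\fg^2$. It fixes the traces of $d_1$, $d_2$ and the torsion element $d_1d_2$:
\[
\tr(\xi A_1)=0,\qquad\tr(\eta A_2)=0,\qquad\tr(\xi A_1A_2+A_1\eta A_2)=0.
\]
These equations are independent. Indeed, the first two are nontrivial and involve different variables, and $(\xi,\eta)=(A_1-I,0)$ satisfies them but gives $\tr(A_1A_2)-2$ in the third. So the solutions form a space of dimension three. It contains the coboundaries, which also have dimension three because $\fg$ has no nonzero invariant vector, by \eqref{eq:ad}. Hence $z$ is a coboundary.
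\end{proof}

\section{Real gluing and transversality}\label{sec:gluing}

Theorem \ref{thm:main} will follow from this criterion.

\begin{theorem}\label{thm:criterion}
Let $S\subset M$ be a free genus-one Seifert surface, and suppose $\pi_1(N)$ has a rigid parabolic representation with invariant $\Omega$. Then $H_{0,0}(M)$ contains an analytic graph
\[
v=-\Omega e^{-2u}+O(e^{-4u}),\qquad u\to+\infty,
\]
and $M$ is half-orderable near $0$ with $a\Omega>0$.
\end{theorem}

Fix such a representation $\rho_0$, with parameters $(\alpha^0,\beta^0)$. We also write $\rho_0$ for its pullbacks to $\pi_1(H)$ and $\pi_1(\partial H)$. Evaluation on $x_1,y_1,x_2,y_2$ gives inclusions
\[
R:=\Hom(\pi_1(H),G)\ \subset\ W:=\Hom(\pi_1(\partial H),G)\ \subset\ G^4 .
\]
For $(t,\alpha,\beta)\in\R\times\R^2\times\R^2$ near $(0,\alpha^0,\beta^0)$, put
\begin{equation}\label{eq:family}
\begin{gathered}
\lambda=\frac{1+t\alpha_x\beta_y}{1+t\alpha_y\beta_x},\\[4pt]
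X_1=\begin{pmatrix}1&\alpha_x\\t\beta_x&\lambda^{-1}\end{pmatrix},\quad
Y_1=\begin{pmatrix}1&\alpha_y\\t\beta_y&\lambda\end{pmatrix},\quad
X_2=\begin{pmatrix}1&t\alpha_x\\\beta_x&\lambda^{-1}\end{pmatrix},\quad
Y_2=\begin{pmatrix}1&t\alpha_y\\\beta_y&\lambda\end{pmatrix}.
\end{gathered}
\end{equation}
All four determinants are close to $1$, so $\Psi_t(\alpha,\beta)=(X_1,Y_1,X_2,Y_2)$ is a point of $G^4$ that depends analytically on $(t,\alpha,\beta)$. Note that $\Psi_0$ parametrizes a neighborhood of $\rho_0$ in $(U^+)^2\times(U^-)^2$.

\begin{lemma}\label{lma:family}
For $t\ne0$, conjugation by $\diag(t,1)$ takes $(X_1,Y_1)$ to $(X_2,Y_2)$. For all small $t$,
\[
[X_1,Y_1]=[X_2,Y_2]=\diag(\lambda,\lambda^{-1}).
\]
In particular, $\Psi_t$ takes values in $W$.
\end{lemma}

\begin{proof}
The conjugation multiplies the upper right entry by $t$ and divides the lower left entry by $t$, which proves the first claim. Next,
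\[
X_1Y_1=\begin{pmatrix}1+t\alpha_x\beta_y&\lambda\alpha_x+\alpha_y\\t(\beta_x+\lambda^{-1}\beta_y)&1+t\alpha_y\beta_x\end{pmatrix},\qquad
Y_1X_1=\begin{pmatrix}1+t\alpha_y\beta_x&\alpha_x+\lambda^{-1}\alpha_y\\t(\lambda\beta_x+\beta_y)&1+t\alpha_x\beta_y\end{pmatrix}.
\]
Comparing rows gives $X_1Y_1=\diag(\lambda,\lambda^{-1})Y_1X_1$. Since diagonal matrices commute, $[X_2,Y_2]$ has the same value for $t\ne0$, and by continuity for $t=0$.
\end{proof}

\begin{lemma}\label{lma:transverse}
Near $\rho_0$, the set $W$ is an analytic manifold of dimension nine and $R$ is a submanifold of dimension six. The map $\Psi_0$ into $W$ is transverse to $R$ at $(\alpha^0,\beta^0)$.
\end{lemma}

\begin{proof}
Identify the tangent spaces of $G$ with $\fg$ by right translation. At a commuting pair $(X,Y)$, the commutator map $G^2\to G$ has derivative
\[
(\xi,\eta)\mapsto(1-\Ad_Y)\xi+(\Ad_X-1)\eta.
\]
By \eqref{eq:ad}, its image is $\fb^+$ at $(\rho_0(x_1),\rho_0(y_1))$ and $\fb^-$ at $(\rho_0(x_2),\rho_0(y_2))$. Since $\fb^++\fb^-=\fg$, the relator in \eqref{eq:surface} defines a map $G^4\to G$ that is a submersion at $\rho_0$. So $W$ is a manifold of dimension $12-3=9$ there. Writing a basis of $\pi_1(H)$ as words in $x_1,y_1,x_2,y_2$ gives an analytic left inverse to the inclusion $R\cong G^2\to G^4$. So $R$ is a submanifold of dimension six.

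The image of $d\Psi_0$ is the four-dimensional space $V=(\fn^+)^2\times(\fn^-)^2$. A vector in $V\cap T_{\rho_0}R$ is a cocycle $z$ on $\pi_1(H)$ with $z(x_1),z(y_1)\in\fn^+$ and $z(x_2),z(y_2)\in\fn^-$. As $U^\pm$ acts trivially on $\fn^\pm$, the restrictions of $z$ to $\langle x_1,y_1\rangle$ and $\langle x_2,y_2\rangle$ are homomorphisms to $\fn^+$ and $\fn^-$. In particular $z(\ell)=0$, so $z$ descends to an element of $Z(\rho_0)$. By Definition \ref{def:rigid}(ii),
\[
\dim(V+T_{\rho_0}R)\ge4+6-1=9=\dim W.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Near $\rho_0$, write $R$ as the zero set of an analytic submersion $F\colon W\to\R^3$. By Lemma \ref{lma:transverse}, $F\circ\Psi_0$ is a submersion at $(\alpha^0,\beta^0)$. The implicit function theorem gives an analytic path $(\alpha(t),\beta(t))$, $|t|<\epsilon$, through $(\alpha^0,\beta^0)$ with
\[
\rho_t:=\Psi_t(\alpha(t),\beta(t))\in R.
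\]
Along this path $\lambda(t)=1+\Omega t+O(t^2)$. After shrinking $\epsilon$, we may assume that $\lambda(t)>0$, and that $\lambda(t)\ne1$ for $t\ne0$.

For $t>0$ the matrix $\diag(t,1)$ has positive determinant. By Lemma \ref{lma:family} and \eqref{eq:hnn}, $\rho_t$ extends to a representation $\sigma_t\colon\pi_1(M)\to G$ with
\[
\sigma_t(\mu)=\diag(t^{1/2},t^{-1/2}),\qquad\sigma_t(\ell)=\diag(\lambda(t),\lambda(t)^{-1}).
\]
Put $u(t)=-\frac12\log t$ and $v(t)=-\log\lambda(t)$, and lift $\sigma_t$ to $\widetilde\sigma_t\colon\pi_1(M)\to\widetilde G$. Since $\mu$ generates $H_1(M)\cong\Z$, we can multiply the lift by a homomorphism to the center so that $\widetilde\sigma_t(\mu)=D(u(t))$.

The element $\widetilde\sigma_t(\ell)$ is the commutator $L_t$ of arbitrary lifts of $\rho_t(x_1)$ and $\rho_t(y_1)$. This commutator is defined and continuous for all $|t|<\epsilon$. At $t=0$ both lifts can be taken in the one-parameter group covering $U^+$, so $L_0=1$. Thus $L_t$ and $D(v(t))$ lift the same path in $G$ and agree at $t=0$. Hence $\widetilde\sigma_t(\ell)=D(v(t))$.

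Substituting $t=e^{-2u}$ gives $v=-\Omega e^{-2u}+O(e^{-4u})$, and Proposition \ref{prop:order} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:criterion} to the representation given by Proposition \ref{prop:existence}. Since $\Omega\ne0$, the resulting graph is a nonhorizontal end asymptotic to the horizontal axis.
\end{proof}

The side agrees with the one found in \cite{wang}. There both peripheral groups are written as upper triangular matrices, and $E^-(s)$ is conjugate in $G$ to $E^+(-s)$, so Wang's $\Omega$ has the opposite sign to ours.

\section{Examples and further questions}\label{sec:examples}

\subsection{Odd pretzel knots}

Let $M$ be the exterior of the $(-3,3,2n+1)$-pretzel knot, $n\ge1$. By work of Sekino, recalled in \cite[Section 5.1]{wang}, Theorem \ref{thm:main} applies with $N$ Seifert-fibered. In the conventions used there, $\pi_1(H)=\langle a,b\rangle$ and
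\[
x_1=b^{-1}ab,\qquad x_2=x_1a,\qquad y_2=bx_1^{n+1}a,\qquad y_1=y_2b.
\]
Take $\rho(a)=E^+(1)E^-(-4)$ and $\rho(b)=E^-(2)E^+(n)$, a conjugate of Wang's representation. Because $E^+(1)E^-(-2)$ has order two in $G$, we get $\rho(x_1)=E^+(-1)$. It follows in turn that $\rho(x_2)=E^-(-4)$, $\rho(y_2)=E^-(-2)$ and $\rho(y_1)=E^+(n)$. So $\rho$ kills $\ell$ and satisfies (i), with $\Omega=4n+2$. It is rigid parabolic by Proposition \ref{prop:existence}. Theorem \ref{thm:criterion} now recovers Wang's result that all sufficiently small positive surgeries on these knots are left-orderable.

\subsection{Further problems}

Wang asks in \cite{wang} what happens for Seifert surfaces of higher genus. In the present proof, the dimension count and the formula \eqref{eq:family} are both particular to genus one.

\begin{question}
For a Seifert surface of higher genus, is there a smooth family analogous to $\Psi_t$, together with a geometric condition on $N$ that makes it transverse at $t=0$ to the representations of $\pi_1(H)$?
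\end{question}

\end{document}
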